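\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Nb}{\mathbf N}
\newcommand{\Lb}{\mathbf L}
\newcommand{\Sbb}{\mathbf S}
\newcommand{\Tb}{\mathbf T}
\newcommand{\sbb}{\mathbf s}
\newcommand{\ab}{\mathbf a}
\newcommand{\rb}{\mathbf r}
\newcommand{\AF}{\mathfrak A}
\newcommand{\BF}{\mathfrak B}
\newcommand{\KF}{\mathfrak K}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Ms}{\mathcal M}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

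\begin{document}

\title[Eigenvalues for singular measures]{Eigenvalues of noncritical Birman--Schwinger operators with singular measures: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Rozenblum--Tashchiyan eigenvalue estimate, and of the CLR bound, for operators $\AF^*(V\mu)\AF$ in $\R^\Nb$. Here $\AF$ has order $-l>-\Nb/2$, the measure $\mu$ satisfies an upper Ahlfors condition, and $V$ lies in the sharp Lebesgue class. After a function is written as an integral over the balls containing a given point, the estimate follows from the inequalities of Bessel, Cauchy--Schwarz and H\"older. No trace theorem, covering theorem or interpolation is used. We also give short proofs of the estimate for $2l>\Nb$ and of the Weyl formula on compact rectifiable sets.
\end{abstract}
\maketitle

\section{Introduction}

In the paper \cite{RT}, G.~Rozenblum and G.~Tashchiyan studied the counting functions $n_\pm(\la,\Tb)$ of the positive and negative eigenvalues of operators $\Tb=\Tb_{P,\AF}=\AF^*P\AF$. In this product, $\AF$ is an operator of order $-l\ne-\Nb/2$ in $\R^\Nb$, and $P=V\mu$, with a Borel measure $\mu$ that may be singular. Only one half of the Ahlfors regularity condition is required of $\mu$. In the \emph{subcritical} case, $2l<\Nb$, it is the upper bound
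\begin{equation}\label{A}
 \mu(B(X,r))\le\Ac r^s,\qquad X\in\Ms=\supp\mu,\quad r>0,
\end{equation}
with $s>\Nb-2l$. The main theorem of \cite{RT} then states that
\begin{equation}\label{main}
 n_\pm(\la,\Tb)\le C\Ac^{\theta-1}\la^{-\theta}\int V_\pm^\theta\,d\mu,
 \qquad \theta=\frac{s}{2l-\Nb+s}.
\end{equation}
It contains the Cwikel--Lieb--Rozenblum (CLR) bound for $(-\Delta)^l-V\mu$.

The proof in \cite{RT} follows the piecewise polynomial approximation scheme of M.~Birman and M.~Solomyak. It rests on the trace theorem of D.~Adams, on the Besicovitch covering theorem, and on a geometric lemma that provides cubes with $\mu$-null boundaries. Recently N.~Bez, K.~Rogers and S.~Toyoshima \cite{BRT} found a Fourier analytic approach. It recovers the case $V=1$; for variable $V$, their inequality of the right order involves the Lorentz space $L_{\theta,1}$, which is smaller than $L_\theta$.

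In the present paper we prove \eqref{main} at full strength by a more elementary argument. The Green function of $(-\Delta)^l$ is the measure, suitably defined, of the set of balls containing both $X$ and $Y$. Hence the value $v(X)$ is an integral, over the balls containing $X$, of a function whose $L_2$ norm is the Sobolev norm of $v$. Large balls are estimated by Bessel's inequality and small ones by the Cauchy--Schwarz inequality. Condition \eqref{A} is used once, in a change of the order of integration. The entire proof consists of Lemma \ref{balls}, Proposition \ref{density} and the few lines under Theorem \ref{sub}. It works directly in $\R^\Nb$, for integer and fractional $l$ alike.

Two further results of \cite{RT} also have short proofs. In the \emph{supercritical} case, $2l>\Nb$, we obtain the eigenvalue estimate from a covering by balls of equal radius. For the Weyl formula on Lipschitz surfaces and rectifiable sets, the estimates reduce the problem to one band of frequencies, where traces of powers can be computed by dominated convergence. We do not repeat the derivation of the remaining corollaries in \cite{RT}, such as those for non-selfadjoint products, Birman--Borzov sums and noncompact surfaces.

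Our ingredients have known sources. The decomposition of the Green function into balls is due to C.~Fefferman and R.~de la Llave \cite{FL}; see \cite{HS} for general radial kernels. Splitting at a radius that depends on the point is the device of L.~Hedberg \cite{He}. For the Lebesgue measure, Proposition \ref{density} is E.~Lieb's inequality \cite{Li}. Estimating the large-scale part of an orthonormal system by Bessel's inequality, and deducing the CLR bound from a density estimate, are ideas of M.~Rumin \cite{Ru} and R.~Frank \cite{Fr}, used also in \cite{BRT}. The computation of traces follows M.~Kac, W.~Murdock and G.~Szeg\H{o} \cite{KMS}. Our main contribution is the pointwise bound \eqref{pointwise}, whose right-hand side can be integrated against $\mu$ without loss. The Appendix compares the proofs in more detail.

\section{Estimates in Sobolev spaces}

\subsection{Notation}
Balls are closed, the Fourier transform is unitary, and $l>0$ is real. We set
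\[
 \|v\|_l^2=\int|\Xi|^{2l}|\hat v(\Xi)|^2\,d\Xi,\qquad
 \|v\|_{H^l}^2=\int(1+|\Xi|^2)^l|\hat v(\Xi)|^2\,d\Xi .
\]
For $2l<\Nb$, the space $\Lb^l$ is the completion of $C_0^\infty(\R^\Nb)$ in the norm $\|\cdot\|_l$. For a bounded open set $\Omega$ and any $l$, the space $H_0^l(\Omega)$ is the completion of $C_0^\infty(\Omega)$ in this norm. A bounded domain $\Omega$ is called \emph{nice} if there is a bounded extension operator $H^l(\Omega)\to H^l(\R^\Nb)$; Lipschitz domains are nice. The exponent $\theta$ is always the one in \eqref{main}.

\subsection{The case $2l<\Nb$}\label{sect.sub}
Put $\alpha=\Nb-2l\in(0,\Nb)$. We use the classical fact that $(-\Delta)^{-l}$ is the convolution with $G(X)=c_{\Nb,l}|X|^{-\alpha}$, where $c_{\Nb,l}>0$; see \cite[Ch.~V, \S1]{St}.

On the set of all balls $B=B(Z,t)$ consider the measure
\[
 d\sigma=c\,t^{-\Nb-\alpha-1}\,dZ\,dt .
\]
Below, $t$ always denotes the radius of $B$. Integrating in $Z$, we get for every $X$ and every $g\ge0$
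\begin{equation}\label{radial}
 \int_{B\ni X}g(t)\,d\sigma=\kappa\int_0^\infty g(t)\,t^{-\alpha-1}\,dt,
 \qquad \kappa=c\,|B(0,1)|.
\end{equation}
For $X\ne Y$, the balls containing both $X$ and $Y$ have $t\ge|X-Y|/2$, so they form a set of finite positive measure. As a function of $(X,Y)$, this measure is invariant under Euclidean motions and homogeneous of degree $-\alpha$. We can therefore fix $c=c(\Nb,l)>0$ so that
\begin{equation}\label{green}
 \sigma\{B:\ X,Y\in B\}=G(X-Y).
\end{equation}

\begin{lem}\label{balls}
For $v\in C_0^\infty(\R^\Nb)$ set $F_v(B)=\int_B(-\Delta)^lv\,dY$. Then
\begin{equation}\label{repr}
 v(X)=\int_{B\ni X}F_v\,d\sigma\quad\text{for all }X,
 \qquad \int|F_v|^2\,d\sigma=\|v\|_l^2 .
\end{equation}
\end{lem}

\begin{proof}
The function $f=(-\Delta)^lv$ is bounded and is $O(|X|^{-\Nb-2l})$ at infinity. Thus $f\in L_1$ and $G*|f|$ is bounded, so Fubini's theorem applies. By \eqref{green}, the first integral equals $(G*f)(X)=v(X)$. The second one equals $\iint G(X-Y)f(Y)\overline{f(X)}\,dY\,dX=\int v\bar f\,dX=\|v\|_l^2$.
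\end{proof}

\begin{proposition}\label{density}
Let $\mu$ satisfy \eqref{A} with $s>\alpha$. Let $v_1,\dots,v_n\in C_0^\infty(\R^\Nb)$ be orthonormal in $\Lb^l$, and let $\rho=\sum_j|v_j|^2$. Then
\begin{equation}\label{rho}
 \Big(\int\rho^{s/\alpha}\,d\mu\Big)^{\alpha/s}\le C_0(\Ac n)^{\alpha/s},
 \qquad C_0=2^{\alpha+1}\kappa\theta/\alpha .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{balls}, the functions $F_j=F_{v_j}$ are orthonormal in $L_2(\sigma)$. Set
\[
 Q(X)=\int_{B\ni X}t^{-s}\sum_j|F_j|^2\,d\sigma .
\]
A ball of radius $t$ that meets $\Ms$ lies in a ball of radius $2t$ centered in $\Ms$. So $\mu(B)\le2^s\Ac t^s$ for every ball, and
\begin{equation}\label{Q}
 \int Q\,d\mu=\int\frac{\mu(B)}{t^s}\sum_j|F_j|^2\,d\sigma\le2^s\Ac n .
\end{equation}
Fix $X$ and $r>0$, and split the first integral in \eqref{repr} at $t=r$. Bessel's inequality for the large balls, the Cauchy--Schwarz inequality for the small ones, and \eqref{radial} give
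\begin{align*}
 \sum_j\Big|\int_{B\ni X,\ t>r}F_j\,d\sigma\Big|^2
 &\le\int_{B\ni X,\ t>r}d\sigma=\frac{\kappa}{\alpha}\,r^{-\alpha},\\
 \sum_j\Big|\int_{B\ni X,\ t\le r}F_j\,d\sigma\Big|^2
 &\le Q(X)\int_{B\ni X,\ t\le r}t^s\,d\sigma=\frac{\kappa}{s-\alpha}\,r^{s-\alpha}Q(X).
\end{align*}
The value $\rho(X)$ is at most twice the sum of the right-hand sides. Take $r=Q(X)^{-1/s}$. Since $\theta=s/(s-\alpha)$, we obtain
\begin{equation}\label{pointwise}
 \rho(X)^{s/\alpha}\le(2\kappa\theta/\alpha)^{s/\alpha}\,Q(X).
\end{equation}
(If $Q(X)=0$, let $r\to\infty$; if $Q(X)=\infty$, there is nothing to prove.) Now integrate \eqref{pointwise} and use \eqref{Q}.
\end{proof}

\subsection{The case $2l>\Nb$}
Here functions in $H^l(\R^\Nb)$ are continuous, and $\sup|v|\le C\|v\|_{H^l}$ by the Cauchy--Schwarz inequality in the Fourier inversion formula. We need the following variant of this bound.

\begin{lem}\label{sup}
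Let $2l>\Nb$. With every ball $B(Y,r)$ one can associate $p=p(\Nb,l)$ linear functionals on $H^l(\R^\Nb)$ such that, whenever all of them vanish at $v$,
\[
 |v(X)|^2\le C(\Nb,l)\,r^{2l-\Nb}\|v\|_l^2,\qquad X\in B(Y,r).
\]
\end{lem}

\begin{proof}
We may assume that $Y=0$. Let $k$ be the least integer greater than $l-\Nb/2$, and take the functionals $\int_{|\Xi|<1/r}\Xi^\nu\hat v(\Xi)\,d\Xi$ with $|\nu|<k$. If they vanish, then in the inversion formula we may subtract from $e^{iX\cdot\Xi}$, on the set $|\Xi|<1/r$, its Taylor polynomial of degree $k-1$. For $|X|\le r$ this gives
\[
 |v(X)|^2\le\Big(\int\min(1,r|\Xi|)^k|\hat v|\,d\Xi\Big)^2
 \le\|v\|_l^2\int\frac{\min(1,r|\Xi|)^{2k}}{|\Xi|^{2l}}\,d\Xi .
\]
The last integral converges and equals $Cr^{2l-\Nb}$.
\end{proof}

\section{Eigenvalue estimates and the CLR bound}

\subsection{Preliminaries}
Let $\Sbb$ be a bounded self-adjoint operator with quadratic form $\sbb$. For $\la>0$, let $n_\pm(\la,\Sbb)$ be the dimension of the spectral subspace of $\pm\Sbb$ for $(\la,\infty)$. By the variational principle, it is the supremum of the dimensions of the finite-dimensional subspaces $\Lc$ such that
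\begin{equation}\label{var}
 \pm\sbb[v]>\la\|v\|^2,\qquad v\in\Lc\setminus\{0\}.
\end{equation}
These subspaces may be taken inside any dense linear set. We also use the Ky Fan inequality
\begin{equation}\label{KF}
 n_\pm(\la_1+\la_2,\Sbb_1+\Sbb_2)\le n_\pm(\la_1,\Sbb_1)+n_\pm(\la_2,\Sbb_2),
\end{equation}
and its analogue for the counting function $n(\la,\cdot)$ of singular numbers.

From now on, $\Sbb=\Sbb_V$ is the operator defined, in the Sobolev space indicated, by the form
\[
 \sbb[v]=\int V|v|^2\,d\mu .
\]
The form is given first on $C_0^\infty$ and is then extended by continuity.

\subsection{The main theorem: $2l<\Nb$}

\begin{thm}[{\cite[Theorems 3.3 and 3.6]{RT}}]\label{sub}
Let $2l<\Nb$, let $\mu$ satisfy \eqref{A} with $s>\Nb-2l$, and let $V\in L_{\theta,\mu}$ be real. Then $\sbb$ defines a compact operator $\Sbb$ in $\Lb^l$, and also in $H_0^l(\Omega)$ for every bounded open set $\Omega$. In both cases, with $C_0=C_0(\Nb,l,s)$ from \eqref{rho},
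\begin{equation}\label{est.sub}
 n_\pm(\la,\Sbb)\le C_0^\theta\,\Ac^{\theta-1}\la^{-\theta}\int V_\pm^\theta\,d\mu,\qquad\la>0 .
\end{equation}
For complex $V\in L_{\theta,\mu}$ one has $n(\la,\Sbb)\le C(\Nb,l,s)\Ac^{\theta-1}\la^{-\theta}\int|V|^\theta\,d\mu$.
\end{thm}

\begin{proof}
We have $\alpha/s=1-1/\theta$. By H\"older's inequality and \eqref{rho} with $n=1$, the form $\int|V||v|^2\,d\mu$ is bounded, so $\Sbb$ is well defined. Let $\Lc\subset C_0^\infty$ satisfy \eqref{var}, and let $v_1,\dots,v_n$ be an orthonormal basis of $\Lc$. Then
\[
 \la n\le\pm\sum_j\sbb[v_j]\le\int V_\pm\,\rho\,d\mu
 \le C_0\|V_\pm\|_{L_{\theta,\mu}}(\Ac n)^{1-1/\theta}.
\]
Solving for $n$ gives \eqref{est.sub}. In particular, $n_\pm(\la,\Sbb)$ is finite for all $\la>0$, so $\Sbb$ is compact. For complex $V$, apply the Ky Fan inequality to $\Sbb_V=\Sbb_{\operatorname{Re}V}+i\Sbb_{\operatorname{Im}V}$.
\end{proof}

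\begin{cor}[{\cite[Theorem 3.7]{RT}}]
Under the conditions of Theorem \ref{sub}, with $V$ real, the form $\|v\|_l^2-\sbb[v]$ on $H^l(\R^\Nb)$ defines a self-adjoint operator $(-\Delta)^l-V\mu$ in $L_2(\R^\Nb)$. Its negative spectrum consists of at most $C_0^\theta\Ac^{\theta-1}\int V_+^\theta\,d\mu$ eigenvalues.
\end{cor}

\begin{proof}
If $\|v_k\|_l=1$ and $\|v_k\|_{L_2}\to0$, then $v_k\to0$ weakly in $\Lb^l$, and $\sbb[v_k]\to0$ by compactness. Hence $|\sbb[v]|\le\frac12\|v\|_l^2+C\|v\|_{L_2}^2$, and the form is closed and bounded below. A subspace on which it is negative satisfies \eqref{var} with the plus sign and $\la=1$. Its dimension is therefore at most $n_+(1,\Sbb)$.
\end{proof}

\subsection{The estimate for $2l>\Nb$}
Now $\theta<1$, and \eqref{A} is replaced by the lower bound
\begin{equation}\label{B}
 \mu(B(X,r))\ge\Bc r^s,\qquad X\in\Ms,\quad 0<r\le R .
\end{equation}
If \eqref{B} holds for one $R>0$, it holds for any other, with a different $\Bc>0$. Point masses are allowed.

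\begin{thm}[{\cite[Theorem 3.8]{RT}}]\label{super}
Let $2l>\Nb$, let $\mu$ be a finite measure satisfying \eqref{B} with $s>0$ and $R=1$, and let $V\in L_{1,\mu}$ be real. Then the operator $\Sbb$ in $H^l(\R^\Nb)$ satisfies, for all $\la>0$,
\begin{equation}\label{est.super}
 n_\pm(\la,\Sbb)\le C(\Nb,l,s)\,\Bc^{\theta-1}\mu(\Ms)^{1-\theta}\Big(\int V_\pm\,d\mu\Big)^\theta\la^{-\theta}.
\end{equation}
The same is true in $H_0^l(\Omega)$ if \eqref{B} holds with $R=\diam\Omega$.
\end{thm}

\begin{proof}
For $r\le1$, take a maximal set of points of $\Ms$ with mutual distances greater than $r$. The balls of radius $r/2$ around them are disjoint, so there are at most $2^s\mu(\Ms)\Bc^{-1}r^{-s}$ points. The balls of radius $r$ around them cover $\Ms$. By Lemma \ref{sup}, on a subspace $\Lc_r$ of codimension at most $C\mu(\Ms)\Bc^{-1}r^{-s}$ we have
\begin{equation}\label{eval}
 |v(X)|^2\le Cr^{2l-\Nb}\|v\|_{H^l}^2,\qquad X\in\Ms .
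\end{equation}
For $r>1$ the same holds with $\Lc_r=H^l(\R^\Nb)$.

Let $\Lc$ satisfy \eqref{var}, and let $v_1,\dots,v_n$ be an orthonormal basis of $\Lc\cap\Lc_r$. The sum $\sum_j|v_j(X)|^2$ is the squared norm of the functional $v\mapsto v(X)$ on this space. So \eqref{eval} gives $\la n\le\pm\sum_j\sbb[v_j]\le Cr^{2l-\Nb}\int V_\pm\,d\mu$. Consequently,
\[
 \dim\Lc\le C\mu(\Ms)\Bc^{-1}r^{-s}+Cr^{2l-\Nb}\la^{-1}\int V_\pm\,d\mu,\qquad r>0 .
\]
Minimizing in $r$ yields \eqref{est.super}. The statement for $H_0^l(\Omega)$ is invariant under dilations, so we may take $\diam\Omega=1$. It then follows from the Friedrichs inequality $\|v\|_{H^l}\le C(\Nb,l)\|v\|_l$, $v\in C_0^\infty(\Omega)$.
\end{proof}

\begin{rem}
The power of $\Bc$ is printed in the arXiv text of \cite{RT} as $1-\theta^{-1}$. It has to be $\theta-1$. Indeed, the change $(\mu,V)\mapsto(c\mu,V/c)$ preserves $\Sbb$, and no other power makes the bound independent of $c$.
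\end{rem}

\subsection{Other spaces and pseudodifferential operators}
Let $\mathcal X$ denote $\Lb^l$ if $2l<\Nb$, and $H^l(\R^\Nb)$ if $2l>\Nb$. If $v\in H^l(\R^\Nb)$ is continuous on an open set of full $\mu$-measure, the extended form $\sbb[v]$ still equals $\int V|v|^2\,d\mu$. This is because mollified truncations of $v$ converge to $v$ both in $H^l$ and pointwise on that set.

Let $\AF$ be any bounded operator from a Hilbert space to $\mathcal X$, and let $\Tb_{P,\AF}$, $P=V\mu$, be the operator with the form $\sbb[\AF u]$. If $\Lc$ satisfies \eqref{var} for this form, then $\AF$ is injective on $\Lc$, and $\AF\Lc$ satisfies \eqref{var} for $\sbb$ with $\la\|\AF\|^{-2}$ in place of $\la$. This proves the following.

\begin{cor}\label{psdo}
The estimates \eqref{est.sub} and \eqref{est.super} hold for $\Tb_{P,\AF}$, with the right-hand sides multiplied by $\|\AF\|^{2\theta}$.
\end{cor}

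For a pseudodifferential operator of order $-l$ that is compactly supported, or more generally maps $L_2$ to $\mathcal X$, this is \eqref{main} and its supercritical counterpart. Taking for $\AF$ an extension operator, we get both estimates in $H^l(\Omega)$ for a measure on a nice domain $\Omega$. They then hold on every closed subspace of $H^l(\Omega)$ with any equivalent norm, with a constant depending on $\Omega$ and on the norm.

\section{Asymptotics of eigenvalues}

\subsection{Rectifiable sets}
Let $0<d<\Nb$ be an integer. A \emph{Lipschitz graph} is the image of a map $\Phi(x)=(x,\phi(x))$, written in some orthonormal coordinates, where $\phi:\R^d\to\R^{\Nb-d}$ is Lipschitz. Let $\Sigma$ be a compact set of finite Hausdorff measure $\Hc^d$ that is covered, up to an $\Hc^d$-null set, by countably many such graphs. Put $\mu=\Hc^d|_\Sigma$. A compact Lipschitz surface is an example, and it satisfies both \eqref{A} and \eqref{B} with $s=d$.

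We use two standard facts, see \cite{EG}. By Rademacher's theorem, $\Phi$ is differentiable almost everywhere. This defines the tangent and normal spaces $\mathrm T_X$, $\mathrm N_X$ for $\mu$-almost all $X$. By the area formula, $\Hc^d$ on the graph is the image of $J(x)\,dx$, where $J=\det(D\Phi^\top D\Phi)^{1/2}$.

Let $\AF$ be a compactly supported classical pseudodifferential operator of order $-l$, with full symbol $\ab(X,\Xi)$ and principal symbol $\ab_{-l}$. It maps $H^\tau(\R^\Nb)$ to $H^{\tau+l}(\R^\Nb)$ for every real $\tau$. Assume that $m=2l-\Nb+d>0$, and set
\begin{equation}\label{r}
 \rb(X,\xi)=(2\pi)^{d-\Nb}\int_{\mathrm N_X}|\ab_{-l}(X,\xi+\eta)|^2\,d\eta,
 \qquad\xi\in\mathrm T_X\setminus\{0\}.
\end{equation}
This function is homogeneous of degree $-m$ in $\xi$ and is bounded for $|\xi|=1$.

\begin{thm}[{cf.\ \cite[Theorems 6.2 and 6.4]{RT}}]\label{weyl}
Let $2l\ne\Nb$ and $s=d$, so that $\theta=d/m$. Let $\mu$ satisfy \eqref{A} if $2l<\Nb$, and \eqref{B} if $2l>\Nb$. Then, for real $V\in L_{\vartheta,\mu}$, $\vartheta=\max(1,\theta)$,
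\begin{equation}\label{asymp}
 \lim_{\la\to0}\la^\theta n_\pm(\la,\Tb_{P,\AF})=A_\pm
 :=\frac1{d(2\pi)^d}\int_\Sigma V_\pm^\theta\int_{\mathrm S_X}\rb(X,\xi)^\theta\,d\xi\,d\mu,
\end{equation}
where $\mathrm S_X$ is the unit sphere of $\mathrm T_X$.
\end{thm}

\begin{rem}
The arXiv text of \cite{RT} has $(2\pi)^{d-1}$ in this coefficient. The normalization in \eqref{asymp} can be checked on the single layer potential on the unit sphere of $\R^3$, where $\rb=(2|\xi|)^{-1}$. Its eigenvalues $(2k+1)^{-1}$ have multiplicities $2k+1$, so $n_+(\la)\sim\la^{-2}/4$.
\end{rem}

\subsection{Proof of Theorem \ref{weyl}}
\emph{Step 1. Choice of the density.}
The coefficients $A_\pm$ are continuous in $V\in L_{\vartheta,\mu}$. By Corollary \ref{psdo}, $\la^\theta n_\pm(\la,\Tb_{P,\AF})\le C\|V\|_{L_{\vartheta,\mu}}^\theta$. By \eqref{KF}, it is therefore enough to prove \eqref{asymp} for a dense set of $V$; this is the usual Birman--Solomyak argument. By the inner regularity of $\mu$, we may assume that $V$ is bounded and vanishes outside a finite union $K$ of disjoint compact sets $K_i\subset\Sigma$, each lying in one Lipschitz graph.

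\smallskip
\emph{Step 2. Localization in frequency.}
Write $\la=h^m$, so that $\la^\theta=h^d$. For $0<\ve<1$ choose $\chi\in C_0^\infty(\R^\Nb\setminus\{0\})$ with $0\le\chi\le1$ and $\chi=1$ for $\ve\le|\Xi|\le\ve^{-1}$. Put $\AF_h=\AF\chi(hD)$, $\Tb=\Tb_{P,\AF}$ and $\Tb_h=\Tb_{P,\AF_h}$. We claim that for every $\tau>0$
\begin{equation}\label{tail}
 \lim_{\ve\to0}\,\limsup_{h\to0}\,h^dn_\pm(\tau h^m,\Tb-\Tb_h)=0 .
\end{equation}

Split $\AF-\AF_h=\BF_++\BF_-$, where $\BF_+$ carries the frequencies $|\Xi|<\ve/h$ and $\BF_-$ the frequencies $|\Xi|>1/(\ve h)$. Fix $\delta$ with $0<2\delta<\min(m,|\Nb-2l|)$. For $h\le\ve$, the norm of $\BF_\pm:L_2\to H^{l\pm\delta}$ is at most $C\ve^\delta h^{\mp\delta}$. Since $V$ is bounded, Corollary \ref{psdo} applies with $l\pm\delta$ in place of $l$. It gives, for all $\tau>0$,
\begin{equation}\label{Bpm}
 h^dn_+(\tau h^m,\Tb_{|P|,\BF_\pm})\le C(\ve^{2\delta}/\tau)^{d/(m\pm2\delta)},
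\end{equation}
with $C$ independent of $h,\ve,\tau$. Next, for complex $z,w$ and $\gamma>0$ we have $\big||z|^2-|z-w|^2\big|\le\gamma|z|^2+(1+\gamma^{-1})|w|^2$. Hence
\[
 \pm(\Tb-\Tb_h)\le\gamma\Tb_{|P|,\AF}+2(1+\gamma^{-1})\big(\Tb_{|P|,\BF_+}+\Tb_{|P|,\BF_-}\big).
\]
By \eqref{KF}, \eqref{Bpm} and Corollary \ref{psdo}, the iterated upper limit in \eqref{tail} is at most $C(\gamma/\tau)^\theta$. Letting $\gamma\to0$ proves the claim.

\smallskip
\emph{Step 3. Traces of powers.}
Fix $\ve$. We have $\Tb_h=\KF^*V\KF$, where $\KF u=(\AF_hu)|_K$ is a Hilbert--Schmidt operator from $L_2(\R^\Nb)$ to $L_2(K,\mu)$. The kernel of $h^{-m}\KF\KF^*$ is $h^{-d}R_h(X,Y,(X-Y)/h)$, where
\[
 R_h(X,Y,Z)=(2\pi)^{-\Nb}\int e^{iZ\cdot\Xi}\,h^{-2l}\ab(X,\Xi/h)\overline{\ab(Y,\Xi/h)}\,\chi(\Xi)^2\,d\Xi .
\]
As $h\to0$, the function $h^{-l}\ab(X,\Xi/h)$ tends to $\ab_{-l}(X,\Xi)$ with all derivatives, uniformly in $X$ and in $\Xi\in\supp\chi$. So $R_h$ converges uniformly to the analogous integral $R_0$ formed with $\ab_{-l}$. Integration by parts gives $|R_h|\le C_M(1+|Z|)^{-M}$ for every $M$, uniformly in $h\le1$. By the Schur test on the finitely many graphs, the norms of $h^{-m}\Tb_h$ are bounded uniformly in $h\le1$.

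For $k\ge2$, with $X_{k+1}=X_1$,
\begin{equation}\label{trace}
 h^d\tr(h^{-m}\Tb_h)^k=h^{d-dk}\int_{K^k}\prod_{j=1}^kR_h\Big(X_j,X_{j+1},\frac{X_j-X_{j+1}}h\Big)\prod_{j=1}^kP(dX_j).
\end{equation}
The sets $K_i$ are at positive distances from each other. So the tuples that do not lie in a single $K_i$ contribute $o(1)$.

On one set $K_i$, the measure $P$ is the image under $\Phi$ of $w(x)\,dx$, where $w=((V1_{K_i})\circ\Phi)J$ is bounded and has compact support. Substitute $X_j=\Phi(x+hz_j)$, with $z_1=z_{k+1}=0$. This cancels the factor $h^{d-dk}$. Since $|\Phi(x)-\Phi(x')|\ge|x-x'|$, the product of the kernels is at most $C\prod_j(1+|z_j-z_{j+1}|)^{-d-1}$, which is integrable in $z_2,\dots,z_k$. By the continuity of translations in $L_1$, we may replace $\prod_jw(x+hz_j)$ by $w(x)^k$, with an error $o(1)$. By Rademacher's theorem and dominated convergence, the contribution of $K_i$ to \eqref{trace} tends to
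\[
 \int w(x)^k\int\prod_{j=1}^kR_0\big(X,X,D\Phi(x)(z_j-z_{j+1})\big)\,dz_2\cdots dz_k\,dx,
 \qquad X=\Phi(x).
\]
The inner integral equals $J(x)^{1-k}$ times the value at $0$ of the $k$-fold convolution of $R_0(X,X,\cdot)$ on $\mathrm T_X$. Let $\rb_\ve$ be defined by \eqref{r} with $\chi\ab_{-l}$ in place of $\ab_{-l}$. Then
\[
 R_0(X,X,Z)=(2\pi)^{-d}\int_{\mathrm T_X}e^{iZ\cdot\xi}\,\rb_\ve(X,\xi)\,d\xi,\qquad Z\in\mathrm T_X,
\]
so this value is $(2\pi)^{-d}\int_{\mathrm T_X}\rb_\ve^k\,d\xi$. Summing over $i$, we obtain
\begin{equation}\label{szego}
 \lim_{h\to0}h^d\tr f(h^{-m}\Tb_h)=(2\pi)^{-d}\int_\Sigma\int_{\mathrm T_X}f(V\rb_\ve)\,d\xi\,d\mu
\end{equation}
for $f(y)=y^k$, $k\ge2$. The same formula holds for every continuous $f$ that vanishes near $0$. To see this, approximate $f(y)/y^2$ by polynomials, uniformly on an interval containing all the spectra and the range of $V\rb_\ve$. The error is controlled by the case $k=2$.

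\smallskip
\emph{Step 4. Conclusion.}
Let $W_\ve(\tau)$ be $(2\pi)^{-d}$ times the $d\xi\,d\mu$-measure of the set $\{\pm V\rb_\ve>\tau\}$. By homogeneity, the same quantity for $\rb$ equals $\tau^{-\theta}A_\pm$. Since $0\le\rb_\ve\le\rb$ and $\rb_\ve\to\rb$ pointwise, $W_\ve(\tau)\to\tau^{-\theta}A_\pm$ as $\ve\to0$.

Let $0<\tau<1/2$. By \eqref{KF},
\begin{align*}
 n_\pm(h^m,\Tb)&\le n_\pm((1-\tau)h^m,\Tb_h)+n_\pm(\tau h^m,\Tb-\Tb_h),\\
 n_\pm(h^m,\Tb)&\ge n_\pm((1+\tau)h^m,\Tb_h)-n_\mp(\tau h^m,\Tb-\Tb_h).
\end{align*}
Multiply by $h^d$ and let $h\to0$. By \eqref{szego} with piecewise linear $f$, the first terms on the right have, respectively, upper limit at most $W_\ve(1-2\tau)$ and lower limit at least $W_\ve(1+2\tau)$. Now let $\ve\to0$, using \eqref{tail}, and then let $\tau\to0$. This proves \eqref{asymp}.\qed

\appendix
\section{The approaches of Rozenblum--Tashchiyan and of Bez--Rogers--Toyoshima}

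Proposition \ref{density} is equivalent, by duality, to the theorem of \cite{RT}, so only its proof is new. The use of balls is what makes that proof short. Suppose one applies the same splitting to the usual representation $v_j=(-\Delta)^{-l/2}g_j$. The place of $Q(X)$ is then taken by $\int|X-Y|^{-s}\sum_j|g_j(Y)|^2\,dY$, and one meets the integral $\int|X-Y|^{-s}\mu(dX)$, which may diverge logarithmically. In \eqref{repr}, balls of different radii carry separate coefficients, and the summation over scales is already contained in the norm of $F_v$.

The earlier proofs compare with ours as follows.
\begin{enumerate}
\item The proof of Theorem \ref{sub} in \cite{RT} starts from Adams' trace theorem and a Poincar\'e inequality of fractional order. It then selects an orientation of cubes, builds a Besicovitch covering adapted to $V^\theta\mu$, and passes from bounded domains to $\R^\Nb$ in two further steps. None of this is needed here. The case of Adams' theorem used there is \eqref{rho} with $n=1$, so it is proved along the way.

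\item In \cite{BRT}, a Littlewood--Paley decomposition and a trace estimate for each frequency band give \eqref{rho} with the weak norm $L_{s/\alpha,\infty}$ on the left (Theorem 3.1 there). This is the source of the Lorentz norm of $V$. The strong norm is reached by real and complex interpolation, but with a power of $n$ greater than $\alpha/s$ (Theorem 1.1 there). Inequality \eqref{pointwise} gives the strong norm and the exact power together, as \eqref{main} requires.

\item For $2l>\Nb$, \cite{RT} again uses an adapted Besicovitch covering, while in Theorem \ref{super} the density affects only the choice of one radius. The asymptotics in \cite{RT} relies on spatial localization, on separation of the signs of $V$, and on earlier theorems about potential type operators on Lipschitz surfaces. These in turn use the Birman--Solomyak asymptotics for pseudodifferential operators. The proof of Theorem \ref{weyl} assumes no earlier asymptotic formula.
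\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BRT} N.~Bez, K.~M.~Rogers, S.~Toyoshima, \emph{Orthonormal Sobolev estimates with fractal measures}, arXiv:2607.15826.

\bibitem{EG} L.~C.~Evans, R.~F.~Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{FL} C.~Fefferman, R.~de la Llave, \emph{Relativistic stability of matter. I}, Rev. Mat. Iberoamericana \textbf{2} (1986), 119--213.

\bibitem{Fr} R.~L.~Frank, \emph{Cwikel's theorem and the CLR inequality}, J. Spectr. Theory \textbf{4} (2014), 1--21.

\bibitem{HS} C.~Hainzl, R.~Seiringer, \emph{General decomposition of radial functions on $\R^n$ and applications to $N$-body quantum systems}, Lett. Math. Phys. \textbf{61} (2002), 75--84.

\bibitem{He} L.~I.~Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. \textbf{36} (1972), 505--510.

\bibitem{KMS} M.~Kac, W.~L.~Murdock, G.~Szeg\H{o}, \emph{On the eigenvalues of certain Hermitian forms}, J. Rational Mech. Anal. \textbf{2} (1953), 767--800.

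\bibitem{Li} E.~H.~Lieb, \emph{An $L^p$ bound for the Riesz and Bessel potentials of orthonormal functions}, J. Funct. Anal. \textbf{51} (1983), 159--165.

\bibitem{RT} G.~Rozenblum, G.~Tashchiyan, \emph{Eigenvalues of the Birman--Schwinger operator for singular measures: the noncritical case}, J. Funct. Anal. \textbf{283} (2022), 109704; arXiv:2107.04682. Theorem numbers refer to the arXiv text.

\bibitem{Ru} M.~Rumin, \emph{Spectral density and Sobolev inequalities for pure and mixed states}, Geom. Funct. Anal. \textbf{20} (2010), 817--844.

\bibitem{St} E.~M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
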